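# Local wavelength of migrating vegetation bands: why spacing falls where hillslopes steepen

Claude

*Autonomous unpublished manuscript*

## Abstract

Bands of dryland vegetation lie closer together on steeper ground. Penny, Daniels and Thompson mapped this trend within one landscape and noted that standard models predict the reverse. In this paper, we develop a method for tracking individual bands in the Klausmeier model with a carrying capacity, on terrain whose gradient, water supply and losses vary along the flow line. For fast runoff and a large carrying capacity, we prove that bands placed in arbitrary positions on periodic terrain approach a unique pattern and stay near it for all time. In this pattern, bands cross every point at the same time interval. The local wavelength then follows, with a proved error bound, an explicit law that decreases strictly with gradient. When the bands are numerous and the water supply is uniform, successive bands are separated by equal drops in elevation. For the limiting band equations, we also prove that recruitment at a stream sets the wavelength on the slope above it.

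## 1 Introduction

On gentle dryland slopes, runoff from bare soil sustains bands of vegetation that follow the contours (Valentin et al., 1999). At several sites the bands migrate upslope by a few decimeters per year (Deblauwe et al., 2012). Their wavelength is easily measured from the air, so it is important to know whether a change in wavelength reflects the terrain, the history of the site, or the pattern's own dynamics.

Penny et al. (2013) approached this question by mapping the local wavelength near Fort Stockton, Texas. Wavelength declined with hillslope gradient, as it does elsewhere (Eddy et al., 1999). Both models they considered gave the opposite trend (see also Sherratt, 2005), and they left the conflict unresolved. They also found that wavelength increased toward streams on one soil type, and suggested that the stream boundary might act upslope. Finally, a simulation on uniform terrain retained much less variability than the real pattern.

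Later work has explained part of this picture. Sherratt (2015) compared uniform slopes of different gradients numerically. Wavelength decreased with gradient if the bands arose by colonizing bare ground, but increased if they arose from degrading uniform cover. Bastiaansen et al. (2018) showed that a range of wavelengths occurs at a given gradient, in both models and data. Traveling bands have been constructed rigorously on uniform slopes (Carter and Doelman, 2018; Bastiaansen et al., 2019). On variable terrain, Bastiaansen and Doelman (2019) derived asymptotic equations for pulse positions when water diffuses, and Gandhi et al. (2018) and Roberts et al. (2026) studied undulation across the slope. To our knowledge, no earlier study proves how the wavelength must vary along a hillslope of changing gradient.

We address this problem by using the fact that different parts of a hillslope are visited by the same bands. We consider three hypotheses:

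1. For a given number of bands, irregularity due to their initial placement disappears.
2. The remaining variation follows a local law, in which wavelength decreases with gradient.
3. A stream can control the wavelength above it, although water flows only downhill.

We prove Hypotheses 1 and 2 for the partial differential equations, in a specified asymptotic regime (Theorems 1 and 2). We prove Hypothesis 3 for the limiting equations of band motion (Theorem 3). The study is analytical and uses no simulations or new data.

## 2 Methods

### 2.1 Model and terrain

We use the model of Klausmeier (1999), with the carrying capacity $1/b$ of Bastiaansen et al. (2019) and the topographic water transport of Gandhi et al. (2018). Water $U$ and biomass $V$ satisfy

$$U_{t'}=\nu (SU)_{x'}+2a-\ell U-UV^2,\qquad V_{t'}=V_{x'x'}-mV+UV^2(1-bV).$$

The coordinate $x'$ points upslope, $\nu$ measures the runoff speed, and $m>0$ is the mortality. The relative gradient $S$, the water supply $2a$ and the loss rate $\ell$ are smooth, positive, $L$-periodic functions of $x=x'/\nu$. They are otherwise arbitrary.

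We set $\nu=b^{-\chi}$ for any fixed $\chi\in(3/2,5/2)$ and take $b$ small. With $t=t'/(\nu\sqrt b)$, $U=2u$ and $V=v/b$, the model becomes

$$\gamma u_t=(Su)_x+a-\ell u-\frac{uv^2}{\beta},\qquad v_t=\alpha v_{xx}+\frac{2uv^2(1-v)}{\alpha}-\frac{mv}{\gamma}. \tag{1}$$

Here $\alpha=b^{\chi+1/2}$ is the width of a band's upslope edge, $\beta=b^2$ is the distance over which a band absorbs runoff, and $\gamma=b^{\chi-1/2}$ is the distance over which it dies back. The ratios $\alpha/\beta$, $\beta/\gamma$ and $\gamma^2/\alpha$ are positive powers of $b$, and $\alpha/\gamma=b$.

We start with $N$ bands per period, at any positions $p_n^0<p_{n+1}^0$ with $p^0_{n+N}=p_n^0+L$. The initial biomass is smooth and $L$-periodic, with $0\le v\le1$ and $|v_x|\le1/\alpha$. It is at least $1/2$ on each $[p_n^0-\gamma,p_n^0]$ and vanishes outside the intervals $[p_n^0-2\gamma,p_n^0+\alpha]$. The initial water is in balance with this biomass.

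Put $v(\cdot,t)=v(\cdot,0)$ for $t<0$. Integration along the water characteristics gives

$$u(x,t)=\frac1{S(x)}\int_x^\infty a(y)\exp\left(-\int_x^y\frac{\ell(r)+v(r,t_r)^2/\beta}{S(r)}\,dr\right)dy,\qquad t_r=t-\gamma\int_x^r\frac1S. \tag{2}$$

The usual contraction argument, applied to (2) and the biomass equation, gives a unique global solution. It satisfies $0\le v\le1$ and $0\le u\le M:=\max(aS/\ell)/\min S$.

### 2.2 Band equations

We will show that each band absorbs all the runoff that reaches it, and advances at the square root of the water level at its upslope edge. The band positions then satisfy

$$\dot p_n=F(p_n,p_{n+1}),\qquad F(x,y)^2=\frac1{S(x)}\int_x^y a(r)\exp\left(-\int_x^r\frac{\ell}{S}\right)dr. \tag{3}$$

For $y>x$, the function $F$ is smooth, $F_y>0$ and $F^2\le M$. There are also constants $k_\pm>0$ with

$$k_-\sqrt{y-x}\le F(x,y)\le k_+\sqrt{y-x}\qquad(0\le y-x\le L). \tag{4}$$

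### 2.3 Fronts at a constant water level

Near the edge of a band, the relevant equation is

$$w_s=w_{\xi\xi}+f(w),\qquad f(w)=2c^2w^2(1-w). \tag{5}$$

For a fixed $G>0$, we call $(\theta-G|\xi|)_+$ a *tent* of height $\theta$.

**Lemma 1.** *Fix $c_0>0$ and $\theta,\eta\in(0,1)$. The following hold for all large $s$, uniformly for $4c_0\le c\le\sqrt M$.*

*(i) The solution starting from a tent of height $\theta$ satisfies $w\ge1-\eta$ for $|\xi|\le(c-\eta)s$.*

*(ii) The solution starting from $\min(1,e^{c_0(1-\xi)})$ satisfies $w\le\eta$ for $\xi\ge(c+\eta)s$.*

*Proof.* (i) In one dimension, with reaction $w^p(1-w)$ and $1\le p\le3$, every nonzero solution with values in $[0,1]$ tends to 1 locally uniformly (Aronson and Weinberger, 1978; see also Hamel and Rossi, 2023). Next, $f$ exceeds the bistable reaction $2c^2w(w-\epsilon)(1-w)$, whose front speed is $c(1-2\epsilon)$. For that reaction, data close to 1 on a long enough interval spread in both directions at this speed (Fife and McLeod, 1977). Comparison with small $\epsilon$ proves (i). Rescaling $\xi$ by $c$ and $s$ by $c^2$ gives the uniformity.

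(ii) We use a barrier of Fife–McLeod type. Let $c'=c+\eta/2$, $\zeta=\xi-c's-\xi_0$, $\phi=(1+e^{c\zeta})^{-1}$ and $\bar w=\phi+\epsilon e^{-c_0\zeta}$, with $\epsilon\le1$. Then

$$\bar w_s-\bar w_{\xi\xi}-f(\bar w)=\tfrac12\eta c\,\phi(1-\phi)+c_0(c'-c_0)\,\epsilon e^{-c_0\zeta}-[f(\bar w)-f(\phi)].$$

Choose $A$ large. For $\zeta\le-A$ we have $\phi\ge2/3$, so the bracket is negative. For $\zeta\ge A$ we have $f'\le c_0^2$ on $[\phi,\bar w]$, so the second term dominates the bracket. For $|\zeta|\le A$, the first term dominates it once $\epsilon$ is small. Thus $\bar w$ is a supersolution. It lies above the initial data for large $\xi_0$, which proves (ii). ∎

### 2.4 Band Tracking Method

Level sets of $v$ may jump, so we instead attach a marker to each band. Fix $\rho>0$ and put $c_0=\frac14\min_xF(x,x+2\rho)$. The markers solve

$$\dot X_n=c_0+\frac{4M}{c_0}\mu_n,\qquad \mu_n(t)=\max_{X_n\le x\le X_n+\rho}v(x,t),\qquad X_n(0)=p_n^0. \tag{6}$$

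A marker therefore accelerates whenever vegetation gets ahead of it. Its speed lies between $c_0$ and $c_1=c_0+4M/c_0$. We put $X_n(t)=p_n^0$ for $t<0$, and define

$$E=e^{c_0(X_n+\alpha-x)/\alpha},\qquad R=e^{\sigma(x-X_{n+1}+2\gamma)/\gamma},\qquad \sigma=\frac{m}{2c_1}.$$

**Lemma 2.** *Suppose that $X_{n+1}-X_n\ge2\rho$ for all $n$ on $[0,t^*]$. The following hold on this interval as $b\to0$, uniformly in $t^*$.*

*(a) $v\le E+R$ on each $[X_n,X_{n+1}]$.*

*(b) After any fixed positive time, $v\ge1-o(1)$ at some point within $o(1)$ of each marker.*

*(c) For $t\ge t_0$,*
$$X_n(t)-X_n(t_0)=\int_{t_0}^tF(X_n,X_{n+1})\,dt+o(1)(1+t-t_0).$$

*Proof.* In the inner variables $\xi=x/\alpha$ and $s=t/\alpha$,

$$v_s=v_{\xi\xi}+2uv^2(1-v)-mbv. \tag{7}$$

The reaction terms are bounded, so heat-kernel estimates give $|v_\xi|\le G$, with $G$ independent of $b$. Wherever $v\ge\theta$, a tent of height $\theta$ centered there lies beneath $v$.

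We fix the following constants, all independent of $b$. Let $\theta=\min(1/2,c_0^2/4M)$ and $K=1+c_0^{-1}\ln(2/\theta)$. Let $s_1$ be a time at which Lemma 1(i) holds with $\eta=\min(c_0,1/4)$. Let $4\theta_0>0$ be the minimum of the heat-equation solution that starts from a tent of height $\theta$, taken over the compact set

$$\{0\le s\le1,\ |\xi|\le c_1s\}\ \cup\ \{1\le s\le s_1+1,\ |\xi|\le K+c_1(s_1+1)\}.$$

Assume that

$$v(X_n(t),t)\ge\theta_0\quad\text{for all } n \text{ and all } t\le\bar t, \tag{8}$$

where $\bar t\le t^*$. This holds strictly at $t=0$. Steps 1–4 improve $\theta_0$ to $2\theta_0$, so continuity extends (8) to $[0,t^*]$. Below, $C$ and $k$ denote positive constants independent of $b$ and $\bar t$, and $\mathcal Lw=w_t-\alpha w_{xx}+mw/\gamma$.

*Step 1: each band absorbs its runoff.* Let $d=\min(1,c_0/m)$. On $[X_n-d\gamma,X_n]$, the ramp

$$w=\theta_0\left(1-\frac{X_n-x}{d\gamma}\right)$$

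satisfies $\mathcal Lw\le0\le\mathcal Lv$. It lies below $v$ initially and at both ends. Hence $v\ge\theta_0/2$ on $[X_n-d\gamma/2,X_n]$.

Along a characteristic, $r-X_n(t_r)$ increases with $r$ at a rate between $1$ and $1+O(\gamma)$. Crossing this strip therefore multiplies the integrand of (2) by at most $e^{-k\gamma/\beta}$, which is smaller than every power of $b$. Only water supplied below the next band contributes appreciably, so

$$u(x,t)\le C(X_{n+1}-x)\qquad\text{for }x\le X_{n+1}-2\gamma. \tag{9}$$

*Step 2: the gaps stay bare.* Initially $v<E+R$ on $[X_n,X_{n+1}]$. A first contact can occur only where $E<1$ and $R<1$, which is in the interior and within the range of (9). There, (6) and the choice of $\sigma$ give

$$\mathcal LE>\frac{4M\mu_nE}{\alpha},\qquad \mathcal LR=\frac{m-\sigma\dot X_{n+1}-\sigma^2b}{\gamma}R\ge\frac{mR}{3\gamma}\ge\frac{8uR^2}{\alpha}.$$

The last inequality holds because (9) gives $uR\le C\gamma$, while $\gamma^2/\alpha\to0$.

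At the contact $v=E+R$. If $E\ge R$, then $x\le X_n+\rho$, because $\alpha/\gamma\to0$. In that case $v^2\le2\mu_nE$. If $E<R$, then $v^2\le4R^2$. In both cases

$$\mathcal L(E+R)>2uv^2/\alpha\ge\mathcal Lv,$$

which is impossible at a first contact. This proves (a). In particular, every point of $[X_n,X_n+\rho]$ with $v\ge\theta$ lies within $K\alpha$ of $X_n$.

*Step 3: the water level at the edge.* Let $\omega=(\beta/\alpha)^{1/2}$, which tends to infinity, and take $|x-X_n(t)|\le\omega\alpha$. Follow the characteristic upslope until it is within $\sqrt\gamma$ of $X_{n+1}$. By (a), along this stretch

$$\frac1\beta\int v^2\,dr\le\frac{C\omega\alpha}{\beta}+\frac{C}{\beta}e^{-k/\sqrt\gamma}=o(1).$$

The remaining distance to $X_{n+1}$ contributes $O(\sqrt\gamma)$ to (2). Everything above it is negligible by Step 1. Hence

$$u(x,t)=F(X_n(t),X_{n+1}(t))^2+o(1).$$

Now center (7) at $X_n(t_0)$ and put $c=F(X_n(t_0),X_{n+1}(t_0))$, so that $4c_0\le c\le\sqrt M$. For any fixed inner duration within $[0,\bar t]$, equations (7) and (5) differ by a term that is bounded everywhere and is $o(1)$ for $|\xi|\le\omega/2$. The heat kernel and Gronwall's inequality then give two comparisons, each valid up to $o(1)$ for bounded $\xi$:

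- $v$ lies above the solution of (5) that starts from any tent beneath $v$.
- By (a), $v$ lies below the solution in Lemma 1(ii).

*Step 4: the marker stays on the band.* Call a time *active* if $\mu_n\ge\theta$. Time 0 is active, and $\dot X_n\le2c_0$ at inactive times. At an active time $t_0$, a tent of height $\theta$ lies beneath $v$, centered at some $y\in[X_n,X_n+K\alpha]$.

Suppose that $t_0+\alpha s_1\le\bar t$ and that no time in $(t_0,t_0+\alpha s_1]$ is active. The marker then advances by at most $2c_0\alpha s_1$. However, Step 3 and Lemma 1(i) give $v\ge1/2$ at $y+3c_0\alpha s_1$ at the final time. That time is therefore active, a contradiction.

Thus each $t\in[\alpha,\bar t]$ has an active time $t_0$ with $1\le(t-t_0)/\alpha\le s_1+1$. For $t<\alpha$ we use $t_0=0$ and the tent centered at $p_n^0$. Since $v_s\ge v_{\xi\xi}-mbv$, the definition of $\theta_0$ gives

$$v(X_n(t),t)\ge4\theta_0e^{-mb(s_1+1)}\ge2\theta_0.$$

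This establishes (8) on $[0,t^*]$.

*Step 5: the speed.* Fix a small $\eta<\theta_0$. Take $s\ge K/\eta$ so large that Lemma 1 holds for tents of height $\theta_0$. By (8), such a tent lies beneath $v$ at $X_n(t_0)$, for every $t_0$.

At time $t_0+\alpha s$, Step 3 gives $v\ge1-\eta-o(1)$ at $\xi=(c-\eta)s$, which proves (b). By Step 2, this point is at most $K\alpha$ ahead of the marker. Step 3 also gives $v<\theta_0$ for $(c+\eta)s\le\xi\le c_1s$, so by (8) the marker is not in that range. Consequently

$$\left|X_n(t_0+\alpha s)-X_n(t_0)-c\alpha s\right|\le2\eta\alpha s.$$

Summing over consecutive intervals proves (c), since $\eta$ is arbitrary. ∎

## 3 Results

### 3.1 Loss of endogenous irregularity

We call a solution of (3) *locked* if $p_n(t)=P(t+nT)$ for some function $P$ and some $T>0$. Each band then repeats the path of the band above it, after a delay $T$.

**Theorem 1.** *Fix the terrain, $m$, $\chi$ and $N$.*

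*(a) Up to a time shift, (3) has exactly one locked solution with $p_{n+N}=p_n+L$. Its orbit attracts every solution with $N$ bands per period.*

*(b) For any initial positions and any $\eta>0$, there are $t_\eta$ and $b_0>0$ with the following property. If $b<b_0$, then at every time $t\ge t_\eta$ there is a phase $\tau$ such that the solution of (1) has its bands at the points $P(\tau+nT)$. That is, $v\ge1-\eta$ somewhere within $\eta$ of each of these points, and $v\le\eta$ farther than $\eta$ from all of them.*

*Proof.* We adapt the ordering argument used for driven particle chains (Middleton, 1992; Baesens and MacKay, 1998). Configurations are taken modulo a common translation by $L$. Write $g_n=p_{n+1}-p_n$.

No gap closes in finite time. At a first closure, some $n$ would have $g_n=0<g_{n+1}$, and (4) would make $\dot g_n$ positive just beforehand. Some gap is always at least $L/N$, so $\sum_{n=1}^N\dot p_n$ is bounded below and all bands advance without bound.

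The difference of two solutions satisfies $\dot D_n=A_nD_n+B_nD_{n+1}$ with $B_n>0$. This gives an *ordering principle*: if all $D_n\ge0$ at some time, then afterwards either all $D_n>0$ or all $D_n=0$.

Define the delays $h_n(t)>0$ by $p_n(t+h_n)=p_{n+1}(t)$. Let $h^+$ and $h^-$ be their maximum and minimum, which depend continuously on the configuration. Both $(p_n(t+h))_n$ and $(p_{n+1}(t))_n$ solve (3). By the ordering principle, $h^-$ is nondecreasing, and $h^+$ is strictly decreasing unless $h^+=h^-$.

Put $h=h^-(0)$. For $t\ge h$ we have $p_n(t)\le p_{n+1}(t-h)$, so

$$g_n(t)\ge p_{n+1}(t)-p_{n+1}(t-h)\ge k_-h\min_{[t-h,t]}\sqrt{g_{n+1}}.$$

After time $h$, the smallest gap therefore cannot reach a new minimum below $k_-^2h^2$. Orbits starting in a compact set of configurations thus remain in a compact set. On the limit set of any orbit $h^+$ is constant, so $h^+=h^-$ there. Hence the limit set consists of locked solutions.

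Now take two locked solutions $P$ and $\tilde P$. Either can be placed ahead of the other by a time shift, and it then stays ahead. Their mean speeds $L/(NT)$ therefore agree, and so do their delays. The difference $P(t+\tau)-\tilde P(t)$ is periodic in $t$ and increasing in $\tau$. At the least $\tau$ for which it is nonnegative it has a zero, so it vanishes identically by the ordering principle. This proves (a).

Let $\Gamma$ be the locked orbit. The function $h^+-h^-$ vanishes exactly on $\Gamma$ and decreases to zero along every orbit. By Dini's theorem, the attraction is uniform on compact sets.

For (b), take $\eta$ small. Choose a compact set $\mathcal K$ containing the initial configuration and the $\eta$-neighborhood of $\Gamma$. Choose $\rho$ and $t_\eta$ so that orbits from $\mathcal K$ keep all gaps at least $4\rho$ and lie within $\eta/4$ of $\Gamma$ after time $t_\eta$.

Suppose that the marker gaps are at least $2\rho$ up to time $t_0$, and that $X(t_0)\in\mathcal K$. For small $b$, Lemma 2(c) and Gronwall's inequality keep the markers within $\min(\eta/4,\rho/2)$ of the orbit from $X(t_0)$ during $[t_0,t_0+2t_\eta]$. Their gaps stay at least $3\rho$, so Lemma 2 continues to apply, and $X(t_0+t_\eta)\in\mathcal K$. Induction over $t_0=0,t_\eta,2t_\eta,\dots$ keeps the markers within $\eta/2$ of $\Gamma$ for all $t\ge t_\eta$. Parts (a) and (b) of Lemma 2 complete the proof. ∎

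On uniform terrain, evenly spaced bands form a locked solution. All initial variation in spacing is therefore lost, up to the tolerance $\eta$.

### 3.2 Local wavelength

Define the local wavelength of the locked pattern by $\lambda(P(t))=P(t+T)-P(t)$, and let $\bar\lambda$ be its maximum. Let $\delta$ be the largest value of $|S'/S|$, $|a'/a|$ and $|\ell'/\ell|$.

**Theorem 2.** *Let $\Lambda(x)$ be the unique positive root of*

$$\Lambda^2=T^2\,\frac{a(x)}{\ell(x)}\left(1-e^{-\ell(x)\Lambda/S(x)}\right). \tag{10}$$

*Then, at every $x$,*

$$\left|\ln\frac{\lambda(x)}{\Lambda(x)}\right|\le12\,\delta\bar\lambda. \tag{11}$$

*The root $\Lambda$ decreases strictly with gradient, and $-1<\partial\ln\Lambda/\partial\ln S<0$. Moreover, on any fixed terrain, as $N\to\infty$,*

$$\lambda(x)=\frac{a(x)}{N\,S(x)}\left(\int_0^L\frac Sa\right)\bigl(1+O(1/N)\bigr). \tag{12}$$

*Proof.* Fix $x$, and freeze the coefficients there to define

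$$\Phi(\lambda)^2=\frac a\ell\left(1-e^{-\ell\lambda/S}\right).$$

With $z=\ell\lambda/S$ and $\psi=z/(e^z-1)\in(0,1)$, we have $d\ln\Phi/d\ln\lambda=\psi/2$. Equation (10) reads $\Lambda=T\Phi(\Lambda)$, so its positive root is unique. Differentiating it gives

$$(2-\psi)\,d\ln\Lambda=2\,d\ln T+d\ln a-(1-\psi)\,d\ln\ell-\psi\,d\ln S, \tag{13}$$

with $\psi$ evaluated at $\Lambda$. This proves the statement about the gradient (Table 1).

Suppose that $[y,y+\lambda]\subset[x,x+D]$. On this interval, $a$ and $S$ differ from their frozen values by factors of at most $e^{\delta D}$, and $\ell/S$ by a factor of at most $e^{2\delta D}$. Changing $\kappa$ by a given factor changes $\int_0^\lambda e^{-\kappa r}dr$ by at most that factor. It follows from (3) that

$$|\ln F(y,y+\lambda)-\ln\Phi(\lambda)|\le2\delta D.$$

A band crosses one wavelength in time $T$. Starting from $x_0=x$, the mean value theorem therefore gives points $x_{j+1}\in[x_j,x_j+\lambda(x_j)]$ with

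$$\lambda(x_j)=T\,F\bigl(x_{j+1},\,x_{j+1}+\lambda(x_{j+1})\bigr).$$

The interval involved lies in $[x,x+(j+2)\bar\lambda]$. Writing $e_j=|\ln(\lambda(x_j)/\Lambda(x))|$, we obtain

$$e_j\le\tfrac12e_{j+1}+2\delta(j+2)\bar\lambda. \tag{14}$$

The $e_j$ are bounded and $\sum_{j\ge0}(j+2)2^{-j}=6$, which proves (11).

The same mean value identity and (4) give $\bar\lambda\le k_+^2T^2$ and $\min\lambda\ge k_-^2T^2$. Since $\min\lambda\le L/N$, both $T^2$ and $\bar\lambda$ are $O(1/N)$. Equations (10) and (11) then give $\lambda=T^2(a/S)(1+O(1/N))$. Hence the integral of $S/a$ across each gap is $T^2(1+O(1/N))$. Summing over $N$ gaps determines $T^2$ and proves (12). ∎

For uniform $a$, the last step shows that every gap spans the same elevation difference, up to a relative error $O(1/N)$. Thus (12) requires no restriction on the size of the gradient contrast: where the gradient doubles, the wavelength halves.

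### 3.3 Stream and ridge effects

We now apply (3) on a hillslope with a stream at $x=0$ and a ridge at $x=L$. Bands stop at the ridge, and the top band receives runoff from the ground between itself and the ridge. We start with any finite set of bands and recruit a new one at the stream at times $T,2T,\dots$. These boundary rules are modeling assumptions and are not derived from (1).

Let $\pi_j(\tau)$ be the position of the $j$th recruit at age $\tau$. Let $\pi_0$ be the path of the lowest initial band, or $\pi_0\equiv L$ if there is none. Then

$$\dot\pi_j(\tau)=F\bigl(\pi_j(\tau),\pi_{j-1}(\tau+T)\bigr),\qquad \pi_j(0)=0. \tag{15}$$

**Theorem 3.** *The paths $\pi_j$ converge uniformly to a path that does not depend on the initial bands. Wherever $x+(J+1)\bar\lambda<L$, its wavelength satisfies (11), with $T$ equal to the recruitment interval and with the additional error*

$$2^{-J}\max_{x\le y\le x+J\bar\lambda}\left|\ln\frac{\lambda(y)}{\Lambda(x)}\right|.$$

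*Proof.* Set $F=0$ for $y\le x$, and write (15) as $\pi_j=\mathcal A\pi_{j-1}$. The function $F$ is continuous and nondecreasing in $y$. Differentiating (3) shows that $F_x$ is bounded above. Hence $\mathcal A$ is well defined, continuous and order preserving.

Let $\underline\pi(\tau)=L-(\sqrt L-\epsilon\tau)_+^2$. While $r=\sqrt L-\epsilon\tau$ is positive, this path has speed $2\epsilon r$, and

$$\underline\pi(\tau+T)-\underline\pi(\tau)\ge r\min(r,\epsilon T).$$

By (4), $\mathcal A\underline\pi\ge\underline\pi$ whenever $2\epsilon\le k_-$ and $4\epsilon\sqrt L\le k_-^2T$. Also by (4), the initial bands reach the ridge in finite time, so $\underline\pi\le\pi_0$ for small $\epsilon$.

The iterates of $\underline\pi$ and of the constant path $L$ therefore enclose $\pi_j$. They are monotone in $j$, uniformly Lipschitz, and equal to $L$ for $\tau\ge\sqrt L/\epsilon$. Each sequence converges uniformly to a fixed point, and it remains to show that the two limits agree.

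Let a fixed point $\pi$ first reach $L$ at age $\tau_*$. Before that age, $\pi(\tau)<\pi(\tau+T)$. Otherwise $\pi$ would be constant for one interval of length $T$, and the equation would keep it constant forever. On the last interval of length $T$ before $\tau_*$, the equation is $\dot\pi=F(\pi,L)$, whose solution is determined by $\tau_*$. On each earlier interval, the equation is locally Lipschitz and determines $\pi$ backward. The two fixed points thus differ by a time shift. Both increase strictly from 0, so they coincide.

Finally, applying (14) $J$ times gives the error bound. ∎

## 4 Discussion

The decline of wavelength with gradient has a simple cause in this model. Steep ground drains quickly, so a gap of given length maintains a lower water level, and the band below it advances more slowly. Bands pass every point at the same rate, so they crowd together where they slow down. This is the flux-conservation principle of traffic flow (Lighthill and Whitham, 1955), and (3) is a follow-the-leader system of the kind studied by Newell (1961) and, on variable roads, by Shen (2018). Our contribution is to derive such a system from the vegetation model for all time, and to determine the wavelength it selects.

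The result explains why earlier model comparisons could give the wrong sign. They asked which wavelength first grows on each uniform slope. Along a connected hillslope, migration eventually replaces those wavelengths with ones that share a single delay $T$. Theorem 1 allows the initial spacing to increase with gradient, yet the final spacing still obeys (11). A negative trend along a flow line therefore does not require the colonization history proposed by Sherratt (2015). History still fixes $N$, and hence $T$, which is compatible with the multistability found by Bastiaansen et al. (2018).

A common delay also implies that migration speed is approximately proportional to wavelength. Deblauwe et al. (2012) reported direct proportionality in their averaged measurements. A sharper test would measure the ratio of wavelength to speed along individual flow lines. Our results predict that it stays constant as the gradient changes.

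Theorem 3 supplies a mechanism for the stream effect suggested by Penny et al. (2013). The influence of the ridge is at least halved at each step of (14), whereas the recruitment interval enters (10) undiminished across the slope. The bands themselves carry this information uphill. Samuelson et al. (2019) found related upslope transport of disturbances within uniform vegetation. Equation (10) also gives longer wavelengths where a footslope flattens or receives more water. We have not tested whether either effect accounts for the Fort Stockton observations.

Several limits remain. The model is one-dimensional, so it says nothing about band orientation or dislocations. The theorems concern bands that have already formed and are narrow compared with their spacing, and they do not explain the increased cover seen near streams. The number $N$ is fixed before $b$ is taken small. We give no explicit values for $b_0$ or $t_\eta$, and real hillslopes may not have had time to lock completely.

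## 5 Conclusion

The Klausmeier model with a carrying capacity reproduces the observed sign of the wavelength–gradient relationship once the gradient varies along a single hillslope. In the regime studied, endogenous irregularity in band spacing decays, and the remaining variation follows the terrain through (10) and (11). The law can be tested by combining local Fourier maps of wavelength with repeat imagery of band migration.

## Tables

**Table 1.** Sensitivity of the local wavelength to each control, from (13). Here $\psi=z/(e^z-1)$ and $z=\ell\Lambda/S$.

| Control $q$ | $\partial\ln\Lambda/\partial\ln q$ | Small losses ($z\to0$) | Large losses ($z\to\infty$) |
|---|---|---|---|
| Gradient $S$ | $-\psi/(2-\psi)$ | $-1$ | $0$ |
| Water supply $a$ | $1/(2-\psi)$ | $1$ | $1/2$ |
| Loss rate $\ell$ | $-(1-\psi)/(2-\psi)$ | $0$ | $-1/2$ |
| Delay $T$ | $2/(2-\psi)$ | $2$ | $1$ |
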